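\documentclass[aps,twocolumn,a4paper,pra,floatfix]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\csch}{\operatorname{csch}}

\begin{document}

\title{Driving a quantized vortex with an arbitrarily weak Casimir-Polder torque}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that there is no threshold for the creation of a quantized vortex by the Casimir-Polder interaction. A conducting half-plane turns in front of a ring-shaped Bose-Einstein condensate, with an angular velocity that we give explicitly. For any repulsive coupling and all sufficiently large separations, we prove from the Gross-Pitaevskii equation that the condensate acquires exactly one quantum of circulation and keeps it. We derive the lateral force in closed form at any temperature. The stirring time grows as the cube of the separation, which is optimal for a geometry of fixed proportions. For 100 Rb atoms at room temperature it is below $5.3$~s at $6\,\mu$m and $21$~s at $10\,\mu$m, whereas the earlier proposal, based on an empirical criterion, reached $3\,\mu$m. For an ideal gas at $10\,\mu$m, an explicit error bound guarantees a vortex population above $94\%$.
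\end{abstract}

\maketitle

Bose-Einstein condensates (BECs) are sensitive probes of the Casimir-Polder interaction between an atom and a surface. They have revealed its temperature dependence~\cite{Obrecht} and its modulation above a grating~\cite{Bender}, a geometry for which a non-perturbative theory is available~\cite{Contreras}. Field fluctuations also exert torques, which have been measured between anisotropic materials~\cite{Somers}. Acting on a superfluid, such a torque could leave a quantized record, in the form of a vortex.

This idea is due to Impens \emph{et al.}~\cite{Impens}, who considered 100 harmonically trapped Rb atoms below a rotating grating. They found that, up to a separation of $3\,\mu$m, the induced trap anisotropy exceeds the smallest value ($2.23\%$) that had produced vortices in experiments. As they noted, this criterion comes from the Thomas-Fermi regime and does not apply quantitatively to so dilute a sample. It gives neither the final state nor the time needed to reach it. Their quadratic potential also conserves parity, so that a single vortex requires some additional symmetry breaking. To our knowledge their estimate has not been improved. In this Letter we replace it by a solution of the time-dependent problem with a controlled error. With an annular trap and a suitable rotation schedule the threshold disappears, and a weaker torque only costs a longer time.

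Several ingredients come from earlier work. On a ring, a branch of dark solitons joins the states with zero and one quantum of circulation~\cite{Carr,Kanamoto}. Phase locking to a chirped drive is known to excite nonlinear waves~\cite{Friedland}. Closest to our scheme, Fialko \emph{et al.}~\cite{Fialko} showed, through adiabaticity estimates and simulations, that a rotating tilt which is gradually slowed down carries a BEC along the soliton branch. Their passage must last much longer than the inverse drive amplitude, a severe demand for Casimir-Polder potentials. We obtain a schedule whose duration is an explicit multiple of the inverse amplitude, and we prove that the full nonlinear field follows it.

The potential of a perfectly conducting wedge is known at zero temperature~\cite{Brevik,Milton} and in electrostatics~\cite{Eberlein}, and dielectric wedges have been treated numerically~\cite{Emig}. Thermal fluctuations matter at the distances of interest here, and we derive the force of a half-plane at all temperatures. It contains a term that is missed by both the proximity force approximation (PFA) and pairwise summation (PWS). This term is what locks the condensate to our schedule.

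The setup is as follows. A thin ring of radius $R$ holds $N$ atoms of mass $m$ and scattering length $a_s$, with transverse oscillator lengths $a_r$ and $a_z$. A grounded, perfectly conducting half-plane lies parallel to the ring at a distance $z$. Its edge crosses the axis of the ring, about which it turns through an angle $\theta(t)$. The rotation is slow enough for the atoms to feel the static potential $U$. We measure energies in units of $E_R=\hbar^2/2mR^2$ and times in units of $\hbar/E_R$. The Gross-Pitaevskii equation is
\begin{equation}
i\partial_t\psi=\left[-\partial_\varphi^2+\gamma|\psi|^2+\epsilon\,v(\varphi-\theta)\right]\psi ,
\label{gp}
\end{equation}
with $\gamma=2Na_sR/\pi a_ra_z>0$. The potential is switched on at $t=0$, when $\psi=1$. We show below that, up to a constant,
\begin{equation}
v(\varphi)=\sum_{k\ \rm odd}\beta_k\sin k\varphi-\sum_{k\ \rm even}\beta_k\cos k\varphi ,
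\label{v}
\end{equation}
with all $\beta_k>0$. We set $\beta_1=1$, so that $U_1=\epsilon E_R$ is the amplitude of the first harmonic of $U$. With $\langle\cdot\rangle$ the average over $\varphi$ and $\hat L=-i\partial_\varphi$, the norm, angular momentum and energy are $\mathcal N=\langle|\psi|^2\rangle$, $L=\langle\bar\psi\hat L\psi\rangle$ and $E=\langle|\psi'|^2+\gamma|\psi|^4/2\rangle$.

We need the solitons of Ref.~\cite{Carr} in Fourier form. For $0<\nu<\eta$, let
\begin{equation}
u=\sum_{n\in\mathbb Z}c_ne^{in\varphi},\qquad
c_n=\frac{(2\gamma)^{-1/2}}{\sinh(\nu-n\eta)} .
\label{u}
\end{equation}
The identity $\csch a\csch b=(\coth a-\coth b)/\sinh(b-a)$ makes the sum $\sum_nc_nc_{n-k}$ telescope, and gives
\begin{equation}
|u|^2=\mathcal N-2\sum_{k\ge1}\rho_k\cos k\varphi,\quad
\rho_k=\frac{k}{\gamma\sinh k\eta}.
\label{rho}
\end{equation}
By the same identity, the $n$th Fourier coefficient of $\gamma|u|^2u$ is $(\gamma\mathcal N-S_n)c_n$, where
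\[
S_n=\sum_{k\ne0}k\left[\coth k\eta-\coth(\nu+(k-n)\eta)\right].
\]
Summation by parts yields $S_{n+1}-S_n=2n+1-\Omega$, with
\begin{equation}
\Omega=\lim_{M\to\infty}\sum_{|n|\le M}\coth(\nu-n\eta).
\end{equation}
Hence $S_n=n^2-\Omega n+S_0$, and
\begin{equation}
-u''+\gamma|u|^2u=(\Omega\hat L+\mu)u,\quad \mu=\gamma\mathcal N-S_0 .
\label{stat}
\end{equation}
At $\epsilon=0$, the wave $u$ thus rotates rigidly at the rate $\Omega$.

Let $g_n=\cosh(\nu-n\eta)/\sinh^3(\nu-n\eta)$, which is positive for $n\le0$ and negative for $n\ge1$, and let $G_j=\sum n^jg_n$. Pairing $n$ with $-n$ shows that $L>0$ and $G_2<0$. The reflection $\nu\to\eta-\nu$, $n\to1-n$ then gives $L<\mathcal N$ and $\sum(n-1)^2g_n>0$. The form $\sum(a+bn)^2g_n$ is therefore indefinite, so that
\[
J\equiv\frac{\partial(\gamma\mathcal N,\gamma L)}{\partial(\nu,\eta)}=G_1^2-G_0G_2>0 .
\]
For each ratio $\nu/\eta$, exactly one $\eta$ gives $\mathcal N=1$. These normalized waves form a smooth branch $u_\ell$, labelled by $\ell=L$, which runs from $u_0=1$ to $u_1=-e^{i\varphi}$. On it $\partial_\nu\Omega=-2\gamma$ and $\partial_\eta\Omega=2\gamma\ell$, whence
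\begin{equation}
\Omega'(\ell)=-\frac{2\gamma^2}{J}\sum_n(\ell-n)g_n<0 .
\label{slope}
\end{equation}
By Eq.~(\ref{rho}) the density is smallest at $\varphi=0$, and $u(0)=\sum_{n\ge0}(c_{-n}+c_{n+1})$ vanishes only for $\nu=\eta/2$, that is, $\ell=1/2$. The winding number of $u_\ell$ is thus zero for $\ell<1/2$ and one for $\ell>1/2$.

When the density minimum leads the plate by an angle $\delta$, the potential energy is $\epsilon W$ and the torque is $\epsilon\Gamma$, where $\Gamma=-\partial_\delta W$ and
\[
W(\ell,\delta)=\sum_{k\ \rm even}\beta_k\rho_k\cos k\delta-\sum_{k\ \rm odd}\beta_k\rho_k\sin k\delta .
\]
We choose the schedule that keeps the minimum under the edge. Starting from $\theta(0)=0$, it reads
\begin{equation}
\dot\theta=\Omega(\ell_*)+\epsilon\,\partial_\ell W(\ell_*,0),\quad
\epsilon t=\int_0^{\ell_*(t)}\!\frac{d\ell}{\Gamma(\ell,0)} .
\label{schedule}
\end{equation}
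It is fixed in advance and involves no feedback. The potential is switched off at the time $t_f$ at which $\ell_*$ reaches a chosen value $\ell_f$, and we set $\ell_*=\ell_f$ afterwards.

Our main result is the following. \emph{For any $\gamma>0$, any smooth profile (\ref{v}) and any $\ell_f\in(1/2,1)$, there are positive constants $\epsilon_0$ and $C$ such that, for $0<\epsilon<\epsilon_0$ and all $t\ge0$,}
\begin{equation}
\min_{\phi,\sigma}\big\|\psi(t)-e^{i\phi}u_{\ell_*(t)}(\cdot-\sigma)\big\|\le C\epsilon .
\label{main}
\end{equation}
\emph{The duration of the stirring obeys}
\begin{equation}
t_f<\frac{\pi F}{\epsilon},\qquad
F=\min\left\{\frac{(1+h)^2}{4},\frac{\pi^2h}{6}\right\},
\label{time}
\end{equation}
\emph{where $h=\sqrt{1+\gamma}$.} The norm, $\|w\|^2=\langle|w|^2+|w'|^2\rangle$, controls $\max|w|$. For small $\epsilon$ the winding number is therefore exactly one at all times $t\ge t_f$. Taking $\ell_f$ close to one brings the condensate as close as desired to the vortex state $e^{i\varphi}$. The constants depend on $v$ only through bounds on its derivatives and a lower bound on $\beta_2$.

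We first prove Eq.~(\ref{time}), by bounding $\rho_1$ from below. By reflection we may assume $\nu\le\eta/2$. Then $c_{n+1}^2\le c_{-n}^2$ for $n\ge0$, so that $\ell\le n_+\le1/2$ with $n_+=\sum_{n\ge1}c_n^2$. Both $|c_{n+1}/c_1|$ and $|c_{-n}/c_0|$ are at most $\min\{e^{-n\eta},1/(n+1)\}$. Therefore
\[
\sqrt{\ell(1-\ell)}\le\sqrt{n_+(1-n_+)}\le\Lambda|c_0c_1| ,
\]
with $\Lambda=\min\{(1-e^{-2\eta})^{-1},\pi^2/6\}$. Since $c_0^2+c_1^2\le1$,
\[
\rho_1=\frac{2|c_0c_1|}{\sqrt{1+2\gamma c_0^2}+\sqrt{1+2\gamma c_1^2}}\ge\frac{|c_0c_1|}{h}.
\]
The same inequality and the convexity of $\csch^2$ give $\coth(\eta/2)\le h$, that is, $(1-e^{-2\eta})^{-1}\le(1+h)^2/4h$. Hence $\Gamma(\ell,0)\ge\rho_1\ge\sqrt{\ell(1-\ell)}/F$, and integration gives Eq.~(\ref{time}).

For Eq.~(\ref{main}) we use the symplectic decomposition familiar from soliton dynamics~\cite{Frohlich}. Let $\mathcal M$ be the four-dimensional manifold of the waves $e^{i\phi}u(\varphi-\sigma)$, with $\mathcal N$ near one. As $J>0$ and the $c_n$ are real, $\mathcal N$, $L$, $\phi$ and $\sigma$ are canonical coordinates on it. The manifold extends smoothly to the initial state, because with $\zeta=e^{-\eta-i\sigma}$ and $n\ge1$ the coefficients of $u(\varphi-\sigma)$ of index $n$ and $-n$ are $\sqrt{2/\gamma}$ times
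\[
\frac{-\zeta^ne^{\nu}}{1-|\zeta|^{2n}e^{2\nu}}
\quad\text{and}\quad
\frac{\bar\zeta^ne^{-\nu}}{1-|\zeta|^{2n}e^{-2\nu}} .
\]
At $\zeta=0$ the tangent space consists of the constants and the Bogoliubov mode $k=1$, and is still symplectic. Writing $L/\mathcal N=\sin^2(\chi/2)$, we may use $\chi e^{i\sigma}$ as a smooth coordinate there, and $\rho_k$ is of order $\chi^k$. The inequality (\ref{slope}) remains strict at $\ell=0$, since the sum exceeds $\ell g_0$ while $J=O(\ell)$.

We use the real scalar product $(a,b)={\rm Re}\langle\bar ab\rangle$. Let $T_u$ be the tangent space at $u$, let $X_u=(iT_u)^\perp$ be its symplectic complement, and let $P$ project on $T_u$ along $X_u$. The functional $K_u=E-\Omega L-\mu\mathcal N$, with the multipliers of $u$, is stationary at $u$. We write its second-order term as $(w,\mathcal Hw)$ and claim that, along the branch,
\begin{equation}
(w,\mathcal Hw)\ge c\|w\|^2\quad\text{for }w\in X_u ,
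\label{coercive}
\end{equation}
with $c>0$ uniform on compact subsets of $0\le\ell<1$. The stability of these waves was established by Gallay and H\u{a}r\u{a}gu\c{s}~\cite{Gallay}. We give a short argument that includes the end point. At $\ell=0$ the form is diagonal in the Bogoliubov modes, with coefficients $|k|\sqrt{k^2+2\gamma}-k\sqrt{1+2\gamma}>0$ for $k\ne0,1$. If positivity were lost, then at the first such $\ell$ some nonzero $w\in X_u$ would satisfy $i\mathcal Hw\in T_u$. Differentiating Eq.~(\ref{stat}) along $\mathcal M$ shows that $i\mathcal H$ preserves $T_u$, and hence $X_u$. Thus $\mathcal Hw=0$, and it suffices to show that $\ker\mathcal H\subset T_u$ for $0<\ell<1$.

The function $f=e^{-i\Omega\varphi/2}u$ solves $-f''+\gamma|f|^2f=\lambda f$, with $\lambda=\mu+\Omega^2/4>0$. Two of the four real solutions of the linearized equation are $if$ and $f'$, which come from $T_u$. Two more are obtained by varying $(\nu,\eta)$ and rescaling $f\to bf(b\varphi)$ so as to keep $b^2\lambda$ fixed. A combination of these satisfies the boundary condition only if the period $2\pi/b$ and the Floquet multiplier $e^{-i\pi\Omega}$ are both stationary, that is, if $d\Omega=d\mu=0$. Now $\Omega$ is stationary only along $D=\ell\partial_\nu+\partial_\eta$, and
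\begin{align*}
D\mu={}&-\sum_n(\ell-n)g_n\\
&-2\gamma\Big[\sum_n(n-\ell)^2c_n^2-\frac\gamma2\big\langle(|u|^2-1)^2\big\rangle\Big].
\end{align*}
Both $j={\rm Im}\,\bar ff'=\ell-\Omega/2$ and $|f'|^2+\lambda|f|^2-\gamma|f|^4/2$ are independent of $\varphi$. Equating the average of the latter to its value at a point where $|f|=1$, we find that the bracket equals $|f'|^2-j^2\ge0$ at that point. Hence $D\mu<0$. The four solutions are therefore independent, and only the first two contribute to the kernel. This proves Eq.~(\ref{coercive}).

The solution of Eq.~(\ref{gp}) is smooth and global. As long as it stays near $\mathcal M$, the implicit function theorem gives a unique decomposition $\psi=u+w$ with $u\in\mathcal M$ and $w\in X_u$. Since $w$ is orthogonal to $u$ and $\hat Lu$, the values of $\mathcal N$ and $L$ for $u$ and for $\psi$ differ by $O(\|w\|^2)$. We pass to the frame that follows the instantaneous values of $\Omega$ and $\mu$, in which the potential $\tilde v$ turns at the rate $\dot\theta-\Omega$. There
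\[
i(\dot u+\dot w)=\mathcal Hw+\epsilon\tilde v\psi+O(\|w\|^2).
\]
Using $P\,i\mathcal Hw=0$ and $P\dot w=-\dot Pw$, we obtain
\begin{equation}
\dot u=-\epsilon P(i\tilde vu)+O(\epsilon\|w\|+\|w\|^2).
\label{udot}
\end{equation}
The leading term is the Hamiltonian flow of $\epsilon W$ on $\mathcal M$. In particular $\dot u=O(\epsilon)$ as long as $\|w\|^2\le\epsilon$.

To control $w$, consider
\[
\mathcal E=K_u(u+w)-K_u(u)+\epsilon\big\langle\tilde v\,(|u+w|^2-|u|^2)\big\rangle+C_0\epsilon^2 .
\]
For a large enough constant $C_0$, Eq.~(\ref{coercive}) makes $\mathcal E$ comparable to $\|w\|^2+\epsilon^2$. Its gradient with respect to $w$ is exactly $2i\dot\psi$. The motion of $w$ thus contributes to $\dot{\mathcal E}$ the amount
$2(i\dot\psi,\dot w)=2(i\dot u,P\dot w)=O(\epsilon^2\|w\|)$.
The motion of $u$ contributes $O(\epsilon\|w\|^2+\epsilon^2\|w\|)$, because $K_u(u+w)-K_u(u)$ starts at second order in $w$. That of $\tilde v$ contributes $O(\epsilon\|w\|\,|\dot\theta-\Omega|)$. Let $\ell_*=\sin^2(\chi_*/2)$ and $p=\chi-\chi_*$. Then $\dot\theta-\Omega=O(|p|+\epsilon)$, and
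\begin{equation}
|\dot{\mathcal E}|\le C\epsilon\,(\mathcal E+p^2).
\label{Edot}
\end{equation}
Here and below, $C$ stands for constants independent of $\epsilon$.

It remains to show that $p$ and the phase mismatch $\delta=\sigma-\theta$ stay small. We shall construct a quantity $Y$ comparable to $p^2+\epsilon\delta^2$, and set $Z^2=\mathcal E+Y$. We work under the assumption $Z\le\epsilon^{9/10}$ and deduce that $Z\le C\epsilon$, so that by continuity the assumption never fails. The motion is divided into three stages.

Let $A(\chi,\delta)=2\Gamma/\sin\chi$, which is smooth, with $A(\chi,0)>0$. For $t\le1$, Eqs.~(\ref{udot}) and (\ref{Edot}) give $\mathcal E=O(\epsilon^2)$ and $\chi e^{i\delta}=\epsilon A(0,0)t+O(\epsilon^2)$. At $t=1$ we thus have $p=O(\epsilon^2)$ and $\delta=O(\epsilon)$.

From $t=1$ until $\chi_*$ reaches a small constant $\chi_0$, Eqs.~(\ref{schedule}) and (\ref{udot}) give $\chi\ge\epsilon t/C$ and
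\begin{align*}
\dot p&=\epsilon B_1\delta+O(Z^2),\\
\dot\delta&=-B_2\,p-\epsilon\sum_{k\ \rm odd}\beta_k\frac{d\rho_k}{d\ell}\sin k\delta+O(Z^2/\chi).
\end{align*}
The coefficients are $B_1=\partial_\delta A(\chi_*,0)$ and $B_2=\frac12|\Omega'|\sin\chi_*$. Their ratio is smooth and positive down to $\chi_*=0$, because
\begin{equation}
\partial_\delta\Gamma(\ell,0)=\sum_{k\ \rm even}k^2\beta_k\rho_k>0
\label{lock}
\end{equation}
is of order $\chi^2$. The sum over odd $k$ is dominated by $k=1$ and has the sign of $\delta$, so it can only reduce $|\delta|$. With $Y=p^2+\epsilon(B_1/B_2)\delta^2$, the terms in $p\delta$ cancel in $\dot Y$. Adding Eq.~(\ref{Edot}), we find $\dot Z\le CZ^2[1+1/(\sqrt\epsilon\,t)]$, or
\[
\frac1{Z(t)}\ge\frac1{Z(1)}-C\left(t+\frac{\ln t}{\sqrt\epsilon}\right).
\]
Since $Z(1)=O(\epsilon)$ and $t\le C\chi_0/\epsilon$, a small enough $\chi_0$, independent of $\epsilon$, ensures that $Z\le2Z(1)$ throughout this stage.

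From then until $t_f$, all coefficients are smooth in $(\ell,\delta)$. We replace $p$ by $q=L(\psi)-\ell_*$, which is equivalent to it up to $O(\|w\|^2)$. The exact torque balance $\dot L=-\epsilon\langle v'(\varphi-\theta)|\psi|^2\rangle$ and Eq.~(\ref{udot}) give
\begin{align*}
\dot q&=\epsilon\left[\Gamma(\ell_*,\delta)-\Gamma(\ell_*,0)\right]+O(\epsilon Z),\\
\dot\delta&=-|\Omega'(\ell_*)|\,q+O(Z^2+\epsilon|\delta|).
\end{align*}
We now take
\[
Y=q^2+\frac{2\epsilon}{|\Omega'(\ell_*)|}\int_0^\delta\left[\Gamma(\ell_*,\delta')-\Gamma(\ell_*,0)\right]d\delta' ,
\]
which by Eq.~(\ref{lock}) is comparable to $q^2+\epsilon\delta^2$. The leading terms of $\dot Y$ cancel again, leaving $\dot Z\le C\epsilon Z$. As $\epsilon t_f$ is bounded, $Z\le C\epsilon$ up to $t_f$.

After $t_f$, the quantities $E$, $\mathcal N$ and $L$ are conserved. So is the excess of $E(\psi)$ over the energy of the wave with the same $\mathcal N$ and $L$. This excess equals $(w,\mathcal Hw)+O(\|w\|^3)$, so that $\|w\|\le C\epsilon$ at all later times. The proof of Eq.~(\ref{main}) is complete.

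For an ideal gas the schedule reduces to a resonant pulse, like the Rabi cycling of Ref.~\cite{Caradoc}. The error can then be bounded explicitly, in three dimensions and for any $N$. Let $H_0$ describe an axisymmetric trap, including the azimuthal average of $U$, and let $V$ be the rest of $U$, with $|V|\le V_m$. Let $e_0$ and $e_1$ be the lowest levels with angular momentum $0$ and $\hbar$, and let $\Pi$ project on these two states. We rotate the plate at the rate $(e_1-e_0)/\hbar$, and assume that $H_1=H_0-e_0-(e_1-e_0)\hat L$ is at least $\Delta>0$ on all other states. This excludes a harmonic trap, but holds for the thin ring ($\Delta=2E_R$) and for a thin hard-wall disk, where the vortex has an ordinary core.

Let $\psi_0(t)$ evolve from the ground state under $\Pi V\Pi$, whose off-diagonal element has modulus $V_{01}$. It reaches the vortex state at $t=\pi\hbar/2V_{01}$. The function $\psi_0-H_1^{-1}(1-\Pi)V\psi_0$ solves the rotating-frame Schr\"odinger equation up to a remainder of $L^2$ norm at most $V_m(V_m+V_{01})/\Delta$. By unitarity, the final state lies within the distance
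\begin{equation}
d=\frac{V_m}{\Delta}\left[2+\frac\pi2\left(1+\frac{V_m}{V_{01}}\right)\right]
\label{ideal}
\end{equation}
of the vortex state, whose population is at least $1-d^2$.

We now compute the potential and establish Eq.~(\ref{v}). Let the conductor occupy $x>0$, $z=0$, and let $r=\sqrt{x^2+z^2}$. In Gaussian units,
\[
U=-k_BT{\sum_{n\ge0}}'\alpha(i\xi_n)\,{\rm Tr}\,\mathcal G(i\xi_n),
\]
where $\alpha$ is the polarizability, $\xi_n=2\pi nk_BT/\hbar$, and the term $n=0$ has half weight. The scattered Green tensor $\mathcal G$ is taken at coincident points. For a wave number $k$ along the edge, set $\kappa=\xi/c$ and $Q^2=\kappa^2+k^2$. The TM and TE fields derive from the Dirichlet and Neumann Green functions $g_D$ and $g_N$ of $-\nabla^2+Q^2$ in the $(x,z)$ plane~\cite{Milton}. Their scattered parts give
\[
{\rm Tr}\,\mathcal G=2\!\int\! dk\left[-Q^2g_D+\frac{\nabla\!\cdot\!\nabla'(\kappa^2g_N-k^2g_D)}{Q^2}\right].
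\]
By the Helmholtz equation, $\nabla\cdot\nabla'$ may be replaced by $\nabla^2/2-Q^2$ acting on the coincident values. In the classical solution for the half-plane~\cite{Bowman}, these values are $g_{D,N}=I_0\mp I_1$, with
\[
I_0=-\!\int_r^\infty\!\frac{e^{-2Qr'}}{4\pi r'}dr',\quad
I_1=\!\int_{-\infty}^x\!\frac{e^{-2Q\sqrt{x'^2+z^2}}}{4\pi\sqrt{x'^2+z^2}}dx'.
\]
Therefore
\[
{\rm Tr}\,\mathcal G=\int\! dk\left[\nabla^2I_1-4\kappa^2I_0+\Big(\frac{2\kappa^2}{Q^2}-1\Big)\nabla^2I_0\right].
\]
Set $s=2\kappa r$. The integrals over $k$ of $e^{-2Qr}$ times $Q^{-1}$, $1$ and $Q$ are $2K_0(s)$, $2\kappa K_1(s)$ and $\kappa^2[K_0(s)+K_2(s)]$, where the $K_j$ are modified Bessel functions. The $x$ derivative of the first term is then $\nabla^2(\kappa K_1/2\pi r)=s^3(K_1+K_3)/8\pi r^4$. Since $\nabla^2I_0=-Qe^{-2Qr}/2\pi r$, the third term is $\kappa^2(K_2-3K_0)/2\pi r$. Its radial derivative and that of the second term, $-2\kappa^3K_1/\pi r$, add up to $-3sK_1/4\pi r^4$. The lateral force is thus
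\begin{align}
-\partial_xU=\frac{k_BT}{8\pi r^4}{\sum_{n\ge0}}'&\alpha(i\xi_n)\Big\{s_n^3\left[K_1(s_n)+K_3(s_n)\right]\nonumber\\
&-\frac{6x}{r}\,s_nK_1(s_n)\Big\},
\label{force}
\end{align}
with $s_n=2\xi_nr/c$. In the thermal limit and in the retarded zero-temperature limit it becomes, respectively,
\begin{equation}
\frac{k_BT\alpha(0)}{2\pi r^4}\Big(1-\frac{3x}{4r}\Big),\qquad
\frac{3\hbar c\,\alpha(0)}{32\pi r^5}\Big(3-\frac xr\Big).
\label{limits}
\end{equation}
The second expression agrees with Refs.~\cite{Brevik,Milton}.

On the ring, $x=-R\sin\varphi$ and $r^2=z^2+R^2\sin^2\varphi$. Negative powers of $r$ are positive superpositions of Gaussians $e^{-ar^2}$. So are the functions $s^jK_j(s)=2^{j-1}\int_0^\infty\tau^{j-1}e^{-\tau-s^2/4\tau}d\tau$, and so are products of such functions. Each Gaussian is proportional to $e^{(aR^2/2)\cos2\varphi}$, whose coefficients in $\cos2j\varphi$ are all positive. The first term of Eq.~(\ref{force}) contributes to $\partial_\varphi U$ such a superposition times $R\cos\varphi$, which yields the odd harmonics of Eq.~(\ref{v}) with $\beta_k>0$. The second term contributes to $U$ the negative of such a superposition, which yields the even harmonics with $\beta_k>0$. In the PFA and in PWS, $U(x)+U(-x)$ is constant and the even harmonics vanish. The restoring torque (\ref{lock}) is thus entirely an effect of non-additivity.

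Every Matsubara term adds a positive amount to $U_1=\pi^{-1}\int_0^{2\pi}\cos\varphi\,\partial_\varphi U\,d\varphi$. The term $n=0$ alone gives
\begin{equation}
U_1\ge\frac{k_BT\alpha(0)}{2\pi z^3}\frac{R}{\sqrt{R^2+z^2}},
\label{U1}
\end{equation}
with equality in the thermal limit. This term is electrostatic and does not depend on the conductivity of the sheet. In the zero-temperature limit, Jensen's inequality gives $U_1\ge9\hbar c\,\alpha(0)R/[32\pi(z^2+R^2/4)^{5/2}]$.

When $z$ grows at fixed $R/z$ and $\gamma$, the profile $v$ tends to a fixed shape, while $\epsilon$ falls as $1/z$ (as $1/z^2$ at $T=0$). \emph{The condition $\epsilon<\epsilon_0$ is therefore met at all sufficiently large separations.} In physical units the stirring lasts less than $\pi F\hbar/U_1$, which grows as $z^3$.

No schedule can improve this exponent. Interactions conserve angular momentum, so the torque per atom never exceeds $\max|\partial_\varphi U|$, even in the exact many-body dynamics. For $R=z$ in the thermal limit, Eq.~(\ref{limits}) bounds this by $1.52\,U_1$, because $(1-a^2)^2(1+3a/4)<1.07$ for $|a|\le1$. Any schedule thus needs at least $0.65\,\ell_f\hbar/U_1$ to deliver $\ell_f\hbar$ per atom. For $\ell_f$ near one, ours is within a factor $5F$ of this limit.

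Table~\ref{tab} evaluates these formulas for the sample of Ref.~\cite{Impens}, namely $N=100$ atoms of $^{87}$Rb, with $\alpha(0)=47.3$~\AA$^3$ and $a_s=5.3$~nm. Up to $O(\epsilon)$, the rotation rate falls from $\sqrt{1+2\gamma}$ towards $2-\sqrt{1+2\gamma}$. At $10\,\mu$m this means slowing the plate from $0.95$ to $0.21$ turns per second. At room temperature and these distances the force is mostly thermal. The first row shows that vacuum fluctuations alone give a comparable duration at $6\,\mu$m.

\begin{table}[t]
\caption{Upper bound (\ref{time}) on the stirring time, for $R=z$ and $a_r=a_z=R/5$. The potential is taken on the center line of the ring, and $U_1$ and $\epsilon$ are computed from the lower bounds in the text.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$z$ ($\mu$m)&$T$ (K)&$U_1/\hbar$ (s$^{-1}$)&$\epsilon$&$\gamma$&time (s)\\
\hline
6&0&0.56&0.055&1.41&9.2\\
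6&300&0.97&0.095&1.41&5.3\\
10&300&0.209&0.057&0.84&21
\end{tabular}
\end{ruledtabular}
\end{table}

We have not evaluated $C$ and $\epsilon_0$. For the interacting gas, the use of Eq.~(\ref{main}) at these particular distances therefore relies on $\epsilon\lesssim0.1$ being small enough. The ideal-gas bound has no such reservation. At $R=z=10\,\mu$m and $300$~K, the terms $n\ge1$ are negligible. In units of $k_BT\alpha(0)/8\pi z^3$, integration of Eq.~(\ref{limits}) shows that the odd part of $U$ is at most $1+\pi/2$ and that its even part varies by $1-2^{-3/2}$, while $U_1=2\sqrt2$. Hence $V_m\le1.14\,U_1$. With $V_{01}=U_1/2$, Eq.~(\ref{ideal}) gives $d\le4.1\,\epsilon<0.24$. More than $94\%$ of the atoms occupy the vortex state after $15$~s.

In conclusion, we have proved, within the mean-field description of a thin ring, that an arbitrarily weak Casimir-Polder torque creates one quantum of circulation deterministically, for any repulsive coupling. The accessible separation is set by the available time and grows as its cube root. Compared with Ref.~\cite{Impens}, the scheme requires a different trap and a calibrated rotation schedule. The appearance of the vortex is also not a null test of the PFA or of PWS, since both predict a first harmonic. We have neglected atom losses, thermal excitations of the gas and stray potentials. For scale, at $10\,\mu$m a tilt of the ring by $1.6\,\mu$rad or a patch field of about $1$~V/cm produces a potential as large as $U_1$, so that the control of these effects will decide the range reached in an experiment.

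\end{document}
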